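# Globally Optimal Sleep-Wake Scheduling for Low-Power Status Updates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to minimize the weighted peak age of information of battery-powered sources that share a channel by sleeping and carrier sensing. Bedewy, Sun, Singh and Shroff formulated this non-convex problem and gave a solution that is near-optimal when the ratio $\epsilon$ of sensing time to mean transmission time is small. We solve the problem exactly, for every $\epsilon>0$ and all weights and energy budgets. The main step is to prove that the energy-constrained throughput region is log-convex. The optimum is unique, is the only local optimum, and is determined by two scalar equations. It can be computed to any accuracy with a number of operations nearly linear in the number of sources. These results also cover the time-average age and a model that charges for sensing energy. Finally, we give closed-form schedules whose gaps are $O(\epsilon)$ and $O(\epsilon^2)$ in the two regimes where the earlier gaps are $O(\sqrt\epsilon)$ and $O(\epsilon)$.

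## 1 Introduction

A monitoring system is useful only while its data are recent. The *age of information* (AoI) [1] measures this as the time since the newest delivered update was generated. Battery-powered sensors must sleep most of the time, and sleeping raises the age. Waking more often costs energy and also causes collisions, because a sensor needs a positive time $t_s$ to detect another transmission.

Bedewy, Sun, Singh and Shroff [2] posed this trade-off as an optimization over the sleep rates, with one energy budget $b_l$ per source. Let $\epsilon=t_s/\mathbb E[T]$, where $T$ is the transmission time. As $\epsilon\to0$, their solution has gap $O(\sqrt\epsilon)$ when $\sum_l b_l\ge1$ and gap $O(\epsilon)$ when $\sum_l b_l<1$. They did not determine the optimum for any positive sensing time.

The difficulty lies in the energy constraints. The objective is convex in the logarithms of the rates, but the feasible set need not be. For two sources and $\epsilon=0$, for example, the first constraint reads $r_1\le b_1(1+r_2)/(1-b_1)$. We show that convexity is restored when the variables are the logarithms of the *throughputs*.

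### 1.1 Related Works

The sleep-wake mechanism is due to Chen et al. [3], who approximately maximized a proportional-fair utility under the same energy constraints. The journal version [4] of [2] adds an algorithm for learning $\mathbb E[T]$ and retains the two gap bounds above. To our knowledge, these are the best previous guarantees. We take from [2, 3] the idea of fixing the total rate and water-filling the individual rates.

Log-convexity of throughput regions is known for ALOHA, e.g., [5]. Leith, Subramanian and Duffy [6] proved it for slotted 802.11 networks with fixed upper bounds on the attempt probabilities. Our interpolation by geometric means follows their approach. Their bounds constrain each variable separately, whereas an energy constraint here depends on all the rates and includes energy lost in collisions. We also use a monotone iteration to a least fixed point, as in power control [7].

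Maatouk, Assaad and Ephremides [8] reduced average-age minimization in collision-free CSMA to a convex problem. Recent work treats half-duplex ALOHA [9], scheduled wake times under energy budgets [10], and age-threshold CSMA [11]. These models differ from the one considered here.

### 1.2 Key Contributions

- The throughput region is log-convex for every sensing time and all energy budgets (Theorem 1).
- The problem of [2] has a unique optimum, described by two scalars that an access point can broadcast (Theorem 2). A nested search computes it efficiently (Theorem 4).
- We find the first-order term of the optimal age as $\epsilon\to0$ and closed-form schedules that attain it (Theorem 3). This determines the leading term of the gap in [2] (Corollary 1).
- Theorems 1, 2 and 4 also hold for the time-average age, and when sensing consumes energy (Proposition 1).

## 2 Model and Formulation

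### 2.1 Network Model and Sleep-wake Scheduling

We use the model of [2]. There are $M\ge2$ sources and one access point (AP); the case $M=1$ has no collisions and is elementary. Source $l$ sleeps for independent exponential periods of mean $\mathbb E[T]/r_l$. On waking, it sends a fresh update if it senses an idle channel, and then sleeps again. Transmissions that start within $t_s$ of each other collide. The durations of transmissions and collisions are i.i.d. copies of $T$, independent of the sleep periods.

We measure time in units of $\mathbb E[T]$ and write

$$u_l=\epsilon r_l,\qquad U=\sum_{l}u_l,\qquad v_l=U-u_l,\qquad D=\epsilon+U .$$

### 2.2 Age and Energy

By [2, Section 2], the rate $\mu_l$ of successful updates of source $l$ and the fraction $\sigma_l$ of time for which it transmits are

$$\mu_l=\frac{u_le^{-v_l}}{D},\qquad 
\sigma_l=\frac{u_l+v_l(1-e^{-u_l})}{D}=1-\frac{\epsilon+v_le^{-u_l}}{D}. \tag{1}$$

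Its average peak age is $1+1/\mu_l$, and its battery lifetime constraint is $\sigma_l\le b_l$, where $b_l>0$. Since $\sigma_l<1$, we may assume $b_l\le1$.

If $m_2=\mathbb E[T^2]/\mathbb E[T]^2$ is finite, the time-average age of source $l$ is $1/\mu_l+m_2U/(2D)$; see Appendix A.

### 2.3 Problem Formulation

Given weights $w_l>0$ and a constant $\kappa\ge0$, we consider (Problem **1**)

$$J^\star=\min_{\mathbf u>0}\ J(\mathbf u):=\sum_{l}\frac{w_l}{\mu_l}+\kappa\frac UD
\qquad\text{s.t.}\quad \sigma_l\le b_l\ \ \forall l. \tag{2}$$

For $\kappa=0$ this is Problem 1 of [2], whose objective is $J+\sum_lw_l$. For $\kappa=\frac{m_2}{2}\sum_lw_l$, the objective is the weighted time-average age.

We put $w_0=\min_lw_l$, $b_0=\min_lb_l$ and $B=\sum_lb_l$. Inequalities between vectors and logarithms of vectors are taken coordinatewise.

## 3 Main Results

### 3.1 Convexity of the Throughput Region

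Let $\mathcal Y=\{\log\boldsymbol\mu(\mathbf u):\mathbf u\text{ is feasible}\}$.

**Theorem 1 (Log-convexity).** *For every $\epsilon>0$ and all budgets, $\mathcal Y$ is convex. For each $\mathbf y\in\mathcal Y$, there is a least positive vector $\hat{\mathbf u}(\mathbf y)$ with $\log\boldsymbol\mu=\mathbf y$. This vector is feasible, and each $\log\hat u_l$ is convex on $\mathcal Y$. The function $\Phi(\mathbf y)=J(\hat{\mathbf u}(\mathbf y))$ is strictly convex and log-convex, and $J^\star=\min_{\mathcal Y}\Phi$.*

*Proof.* See Section 4.1. ∎

In particular, the peak-age problem amounts to minimizing $\sum_lw_le^{-y_l}$ over a convex set.

### 3.2 The Optimal Solution

Let $W_0$ be the inverse of $x\mapsto xe^x$ on $[0,\infty)$. For $z>0$, let $\psi(z)$ be the positive root $u$ of $u^2e^u/(1+u)=z^2$. For $U,\beta>0$, define

$$\bar u_l(U)=U-W_0\big(e^U\max\{(1-b_l)U-b_l\epsilon,\,0\}\big), \tag{3}$$

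$$u_l(U,\beta)=\min\{\bar u_l(U),\ \psi(\beta\sqrt{w_l})\}. \tag{4}$$

We also write

$$\theta_l=\frac{u_l-\epsilon(e^{u_l}-1)}{D(1+v_l)}. \tag{5}$$

Let $V(U)$ be the minimum of $J$ over feasible vectors with total $U$, and set $V(U)=\infty$ if there are none.

**Theorem 2 (Global optimality).** *For every $\epsilon>0$, $\kappa\ge0$, and all weights and budgets, the following hold.*

*(a) Problem 1 has a unique minimizer $\mathbf u^\star$. It is the only local minimizer and the only Karush–Kuhn–Tucker (KKT) point.*

*(b) With $u_l=u_l(U,\beta)$, the equations*

$$\sum_lu_l=U, \tag{6}$$

$$\frac{1-\sum_l\theta_l}{\beta^2}=\sum_l\frac{w_le^{-u_l}}{u_l}\Big[1+\frac1D-\frac{(1+u_l)\theta_l}{u_l}\Big]+\frac{\kappa\epsilon e^{-U}}{D^3} \tag{7}$$

*have exactly one positive solution $(U^\star,\beta^\star)$. The optimal sleep rates are $r_l^\star=u_l(U^\star,\beta^\star)/\epsilon$.*

*(c) $V(U)$ is finite exactly when $\sum_l\bar u_l(U)\ge U$, and is then attained by (4) with any $\beta$ satisfying (6). The set where $V$ is finite is an interval containing $(0,U^\star]$. On this interval, $V$ is strictly decreasing before $U^\star$ and strictly increasing after it.*

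*Proof.* See Section 4.2. ∎

### 3.3 Short Sensing Times

In this subsection $\kappa=0$, the weights and budgets are fixed, and $\epsilon\to0$. Implied constants may depend on the weights and budgets. We describe a schedule by $p_l=u_l/D$. If $S=\sum_lp_l<1$, the corresponding rates are $r_l=p_l/(1-S)$.

**Energy-adequate regime ($B\ge1$).** Let $\beta_0$ be the smallest root of $\sum_l\min\{b_l,\beta_0\sqrt{w_l}\}=1$, and put

$$a_l=\min\{b_l,\beta_0\sqrt{w_l}\},\qquad \lambda=\beta_0^{-2},\qquad \xi_l=\frac{w_l}{a_l^2}-\lambda\ge0,$$

$$C_1=\sum_l\frac{w_l}{a_l},\qquad \Gamma=\sum_la_l(1-a_l)(\lambda+2\xi_l),\qquad U_0=\sqrt{\lambda\epsilon/\Gamma}.$$

Our schedule is

$$p_l=\min\{\bar p_l,\beta_1\sqrt{w_l}\},\qquad \bar p_l=\frac{b_l}{1+U_0(1-b_l)+U_0^2}, \tag{8}$$

where $\beta_1$ is the smallest number for which $S=\min\{\sum_l\bar p_l,\ U_0/(\epsilon+U_0)\}$.

**Energy-scarce regime ($B<1$).** Our schedule is

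$$p_l=\frac{b_l}{1+\epsilon k_l},\qquad k_l=\frac{B-b_l}{1-B}. \tag{9}$$

**Theorem 3 (Sharp asymptotics).** *If $B\ge1$, then*

$$J^\star=C_1+2\sqrt{\lambda\Gamma\epsilon}+O(\epsilon).$$

*Schedule (8) is feasible when $U_0\le1$ and has gap $O(\epsilon)$.*

*If $B<1$, then*

$$J^\star=\sum_l\frac{w_l}{b_l}(1+2k_l\epsilon)+O(\epsilon^2).$$

*Schedule (9) is always feasible and has gap $O(\epsilon^2)$.*

**Corollary 1 (The gap of the earlier solution).** *The gap of the solution of [2] is*

$$\Big[(\sqrt\lambda-\sqrt\Gamma)^2+\sum_l\xi_la_l^2\Big]\sqrt\epsilon+O(\epsilon)\qquad\text{if }B\ge1,$$

$$\frac{\epsilon}{1-B}\sum_l\frac{w_l(b_l-b_0)}{b_l}+O(\epsilon^2)\qquad\text{if }B<1.$$

*The first coefficient is always positive. The second is positive unless all budgets are equal.*

*Proof.* See Section 4.3 for both statements. ∎

### 3.4 Discussion

#### 3.4.1 Implementation

If the AP broadcasts $U^\star$ and $\beta^\star$, each source obtains its optimal rate from (4) and its own $w_l$ and $b_l$. For computation to a prescribed accuracy, define

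$$\Lambda=\frac1{w_0}\Big(\frac{6M\max\{1,\epsilon\}}{b_0}\sum_lw_l+\kappa\Big),\qquad L=\log\Lambda+|\log\epsilon|.$$

**Algorithm 1.** The input is $\delta\in(0,1)$. Set $\tau=\delta/6$.

*To evaluate a point $t$:*

1. Put $U=e^t$. If $\sum_l\bar u_l(U)<U$, set $\tilde F(t)=\infty$ and stop.
2. Start with $\beta_-=U/\sum_l\sqrt{w_l}$ and $\beta_+=Ue^{U/2}/\sqrt{w_0}$. Bisect $\log\beta$, maintaining $\sum_lu_l(U,\beta_-)\le U\le\sum_lu_l(U,\beta_+)$, until $\log(\beta_+/\beta_-)\le\tau/(1+U)$.
3. Let $\tilde{\mathbf u}$ be a convex combination of $\mathbf u(U,\beta_-)$ and $\mathbf u(U,\beta_+)$ with total $U$. Set $\tilde F(t)=\log J(\tilde{\mathbf u})$.

*To search:*

1. Start with $[t_0,t_1]=[\log(\epsilon/\Lambda),\ \log(2\log\Lambda)]$.
2. While $t_1-t_0>\tau$, evaluate the trisection points $t'<t''$. If $\tilde F(t')>\tilde F(t'')+\tau$, set $t_0=t'$. Otherwise set $t_1=t''$.
3. Evaluate $t_0$ and return the best vector seen.

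**Theorem 4 (Complexity).** *Algorithm 1 returns a feasible vector with $J\le(1+\delta)J^\star$. It uses $O(M\log^2(L/\delta))$ arithmetic operations and evaluations of $\exp$, $\log$, $\bar u_l$ and $\psi$, with an absolute implied constant.*

*Proof.* See Section 4.4. ∎

#### 3.4.2 Sensing Energy

Sensing energy is neglected in [2]. Let $\gamma_l\ge0$ be the ratio of sensing power to transmission power of source $l$. If the source wakes at rate $r_l$ whenever it is not transmitting, and senses for time $\epsilon$ on each occasion, its constraint becomes

$$\sigma_l+\gamma_lu_l(1-\sigma_l)\le b_l. \tag{10}$$

Sources with $b_l=1$ remain unconstrained, and we take $\gamma_l=0$ for them.

**Proposition 1.** *Theorems 1, 2 and 4 hold under (10), with the following changes.*

- *$\bar u_l(U)$ is the largest $u_l\in[0,U]$ satisfying (10) with $v_l=U-u_l$.*
- *The factor $1+v_l$ in (5) becomes $1+v_l+\gamma_l(\epsilon e^{u_l}+v_l)/(1-\gamma_lu_l)$.*
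- *$b_0$ becomes $\min_l b_l/(1+\gamma_l)$.*

*Proof.* See Appendix B. ∎

## 4 Proofs of the Main Results

### 4.1 The Proof of Theorem 1

We proceed in four steps.

**Step 1.** We find a direction that lowers the energy use of every source. Define

$$d_l=-\frac{u_l}{1+u_l},\qquad \Theta=\sum_l\frac{u_l}{1+u_l},\qquad \Xi=\Theta-\frac D{1+D}.$$

**Lemma 1.** *For all $\mathbf u>0$ and all $l$,*

$$\nabla\log\mu_l\cdot\mathbf d=(1+1/D)\,\Xi,\qquad \nabla\sigma_l\cdot\mathbf d<0.$$

*The function $\Xi$ is strictly increasing in each coordinate. If $\Xi\le0$, then $u_lv_l<1$ for all $l$.*

*Proof.* The first identity follows from $\log\mu_l=\log u_l+u_l-U-\log D$. Differentiating (1) gives

$$\frac{\partial\sigma_l}{\partial u_j}=\frac{(1+v_l)e^{-u_l}}{D}\,\big(\mathbf 1_{\{j=l\}}-\theta_l\big),\qquad \theta_l<\frac{u_l}{D(1+v_l)}. \tag{11}$$

Moreover,

$$\Theta\le\frac{u_l}{1+u_l}+v_l<\frac{D(1+v_l)}{1+u_l}.$$

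Thus $\theta_l\Theta<u_l/(1+u_l)$, which by (11) says that $\nabla\sigma_l\cdot\mathbf d<0$.

Next, $\partial\Xi/\partial u_j=(1+u_j)^{-2}-(1+D)^{-2}>0$. Finally, if $\Xi\le0$, subadditivity of $x/(1+x)$ gives

$$\frac{u_l}{1+u_l}+\frac{v_l}{1+v_l}\le\Theta<1.$$

The inequality between the outer expressions is equivalent to $u_lv_l<1$. ∎

**Step 2.** We identify the least rates that achieve given throughputs.

**Lemma 2.** *Suppose that some $\mathbf u>0$ satisfies $\log\boldsymbol\mu(\mathbf u)\ge\mathbf y$. Then there is a least such vector $\hat{\mathbf u}(\mathbf y)$. It is the unique positive vector with $\log\boldsymbol\mu=\mathbf y$ and $\Xi\le0$.*

*Proof.* The inequalities can be written as $u_l\ge e^{y_l}(\epsilon+U)e^{v_l}$ for all $l$. The right-hand sides define a continuous nondecreasing map of $\mathbf u\ge0$. Its iterates from $\mathbf 0$ increase and stay below every solution. Their limit $\hat{\mathbf u}$ is a positive fixed point, so it is the least solution and satisfies $\log\boldsymbol\mu(\hat{\mathbf u})=\mathbf y$. If $\Xi(\hat{\mathbf u})>0$, a short step along $\mathbf d$ would give a smaller solution, by Lemma 1.

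Now suppose that $\log\boldsymbol\mu(\mathbf u)=\mathbf y$ and $\Xi(\mathbf u)\le0$. Since $u_le^{u_l}=e^{y_l}De^U$, and likewise for $\hat{\mathbf u}$, there is $s\ge0$ such that $\hat u_le^{\hat u_l}=e^{-s}u_le^{u_l}$ for all $l$. Hence the integral curve of $\mathbf d$ starting at $\mathbf u$ reaches $\hat{\mathbf u}$ at time $s$. At positive times this curve has $\Xi<0$, so every throughput strictly decreases along it. Therefore $s=0$. ∎

**Step 3.** We rewrite each energy constraint as a bound on throughput. Fix $b\in(0,1)$, and regard the expressions in (1) as functions $\mu(u,v)$ and $\sigma(u,v)$, with $D=\epsilon+u+v$.

For fixed $v>0$, both are strictly increasing in $u$, and $\sigma$ increases from $0$ to $1$. Let $\rho(v)$ be the root of $\sigma(u,v)=b$, which is smooth in $v$. With $K(v)=-\log\mu(\rho(v),v)$, we have

$$\sigma(u,v)\le b\iff u\le\rho(v)\iff\log\mu(u,v)+K(v)\le0. \tag{12}$$

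**Lemma 3.** *We have $K'(v)>0$ for all $v>0$, and $(vK'(v))'>0$ whenever $v\rho(v)\le1$.*

*Proof.* Write $u=\rho(v)$, and let primes denote derivatives in $v$. Put

$$\phi=\frac{e^u-1}{u}=\int_0^1e^{su}\,ds,\qquad P=\epsilon e^u+v,\qquad Q=P+vD.$$

Then $\phi\le e^u$, and $\dot\phi:=d\phi/du$ lies in $[0,e^u/2]$. Differentiating $\epsilon+ve^{-u}=(1-b)D$ gives

$$u'=\frac{u(1-\epsilon\phi)}{Q},\qquad 1+u'=\frac{D(1+v)}Q.$$

In particular, $-u\le u'\le u/Q$. Since $K=v+\log D-\log u$, we obtain

$$K'=1+m,\qquad m=\frac{v+\epsilon\phi}{Q}\in(0,1).$$

Now $Q'=1+D+v+Pu'$ and $Qm'=1+\epsilon\dot\phi u'-mQ'$. Therefore

$$Q\,(vK')'=Q+m\epsilon e^u+v-mv^2-mvPu'+v\epsilon\dot\phi u'.$$

Because $m<1$ and $Pu'\le u$, we have $mv^2+mvPu'\le v(v+u)\le vD$. Also, $v\epsilon\dot\phi u'\ge-uv\,\epsilon e^u/2$. It follows that

$$Q\,(vK')'\ge P-uv\,\epsilon e^u/2,$$

which is positive when $uv\le1$. ∎

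**Step 4.** Let $K_l$ and $\rho_l$ correspond to $b_l<1$; sources with $b_l=1$ need no checking. If $\mathbf u$ is feasible and $\mathbf y=\log\boldsymbol\mu(\mathbf u)$, then $\hat{\mathbf u}(\mathbf y)\le\mathbf u$. By (12) and the monotonicity of $K_l$, the vector $\hat{\mathbf u}(\mathbf y)$ is also feasible. Its total is at most $U$, so $\Phi(\mathbf y)\le J(\mathbf u)$. Thus $J$ and $\Phi$ have the same infimum, which is attained by (13) below.

Take $\mathbf y^0,\mathbf y^1\in\mathcal Y$ and $\mathbf u^i=\hat{\mathbf u}(\mathbf y^i)$. For $t\in[0,1]$, set

$$\mathbf y^t=(1-t)\mathbf y^0+t\mathbf y^1,\qquad u_l^t=(u_l^0)^{1-t}(u_l^1)^t,\qquad v_l^t=\sum_{j\ne l}u_j^t.$$

By Hölder's inequality, $v_l^t$ and $\epsilon+\sum_ju_j^t$ are log-convex in $t$. Hence $\log\mu_l(\mathbf u^t)$ is concave in $t$, and $\log\boldsymbol\mu(\mathbf u^t)\ge\mathbf y^t$. The product $u_l^tv_l^t$ is also log-convex. By Lemmas 1 and 2 it is below $1$ at both ends, so it is below $1$ throughout.

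We claim that $g(t)=y_l^t+K_l(v_l^t)$ is nonpositive. This holds at $t=0$ and $t=1$ by (12). Wherever $g(t)>0$, we have $\log\mu_l(\mathbf u^t)+K_l(v_l^t)>0$. By (12), $\rho_l(v_l^t)<u_l^t$ there, and hence $v_l^t\rho_l(v_l^t)<1$. Writing $v=v_l^t=e^{z(t)}$, Lemma 3 gives

$$g''(t)=v\,(vK_l')'\,z'(t)^2+vK_l'\,z''(t)\ge0.$$

So $g$ is convex on each component of $\{g>0\}$ and vanishes at its endpoints. No such component can exist, which proves the claim.

By Lemma 2, $\hat{\mathbf u}(\mathbf y^t)$ exists and is at most $\mathbf u^t$. Since $K_l$ is increasing, the claim and (12) show that it is feasible. Hence $\mathcal Y$ is convex.

The inequality $\hat{\mathbf u}(\mathbf y^t)\le\mathbf u^t$ also shows that each $\log\hat u_l$ is convex. Consequently $\hat v_l=\sum_{j\neq l}\hat u_j$ and $\hat U=\sum_j\hat u_j$ are log-convex, and hence convex. Finally, $U/D=\sum_l\mu_le^{v_l}$ gives

$$\Phi(\mathbf y)=\sum_lw_le^{-y_l}+\kappa\sum_le^{y_l+\hat v_l(\mathbf y)}.$$

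Every term is log-convex and the first sum is strictly convex. This completes the proof. ∎

### 4.2 The Proof of Theorem 2

**Step 1: Existence and uniqueness.** All sufficiently small positive vectors are feasible. A smallest coordinate $u_l$ has $v_l\ge U/2$, so

$$J\ge w_0\max\{\epsilon/\textstyle\min_lu_l,\ e^{U/2}\}. \tag{13}$$

The feasible sublevel sets of $J$ are therefore compact, and a minimizer exists.

A minimizer has $\Xi\le0$, since otherwise $\mathbf d$ is a feasible descent direction. By Lemma 2, it equals $\hat{\mathbf u}(\mathbf y^\star)$ for a minimizer $\mathbf y^\star$ of $\Phi$. Strict convexity gives uniqueness.

**Step 2: There are no other KKT points.** The Mangasarian–Fromovitz theorem [12] states that a local minimizer of a smooth inequality-constrained problem is a KKT point, provided that some direction has negative derivative for every active constraint. Lemma 1 supplies such a direction at every feasible point.

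It remains to show that a feasible $\mathbf u\ne\mathbf u^\star$ is not a KKT point. For this it suffices to find $\mathbf q$ with $\nabla J\cdot\mathbf q<0$ and $\nabla\sigma_l\cdot\mathbf q\le0$ for all active $l$. There are three cases.

- *$\Xi>0$, or $\Xi=0$ and $\kappa>0$.* Take $\mathbf q=\mathbf d$.

- *$\Xi=0$ and $\kappa=0$.* Each $-\log\mu_l$ is convex in $\log\mathbf u$, and hence so is $J$. Since $J(\mathbf u^\star)<J(\mathbf u)$, some $\mathbf q_0$ has $\nabla J\cdot\mathbf q_0<0$. Here $\nabla J\cdot\mathbf d=0$, so $\mathbf q=\mathbf q_0+C\mathbf d$ works for large $C$.

- *$\Xi<0$.* The Jacobian of $\log\boldsymbol\mu$ is $\operatorname{diag}(1+1/u_l)-(1+1/D)\mathbf 1\mathbf 1^{\mathsf T}$. Its determinant is $-(1+1/D)\,\Xi\prod_l(1+1/u_l)\neq0$. By Lemma 2, its smooth local inverse near $\mathbf y=\log\boldsymbol\mu(\mathbf u)$ is $\hat{\mathbf u}$. The curve $\hat{\mathbf u}((1-t)\mathbf y+t\mathbf y^\star)$ is feasible by Theorem 1. Along it, the derivative of $J$ at $t=0$ is at most $\Phi(\mathbf y^\star)-\Phi(\mathbf y)<0$. Take $\mathbf q$ to be its tangent.

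This proves (a).

**Step 3: The two equations.** By (1), $\sigma_l\le b_l$ is equivalent to

$$v_le^{v_l}\ge e^U\big((1-b_l)U-b_l\epsilon\big),$$

and thus to $u_l\le\bar u_l(U)$. Since $v_l>0$, the constraint is active exactly when $u_l=\bar u_l(U)$.

Let $f(u)=e^{-u}/u$ and $h(u)=-f'(u)=(1+u)e^{-u}/u^2$. The function $h$ is strictly decreasing, and $h(\psi(z))=z^{-2}$. We have $J=De^U\sum_lw_lf(u_l)+\kappa U/D$, so

$$\frac{\partial J}{\partial u_j}=De^U\,[A-w_jh(u_j)],\qquad A=\Big(1+\frac1D\Big)\sum_lw_lf(u_l)+\frac{\kappa\epsilon e^{-U}}{D^3}.$$

Using (11) and rescaling the multipliers, we can write the KKT conditions as

$$w_jh(u_j)=\nu+\eta_j,\qquad \nu=A-\sum_l\eta_l\theta_l,$$

where $\eta_j\ge0$, and $\eta_j=0$ unless $u_j=\bar u_j(U)$. Eliminating the $\eta_l$ from the second equation gives

$$\nu\Big(1-\sum_l\theta_l\Big)=A-\sum_lw_lh(u_l)\theta_l. \tag{14}$$

Since $\theta_l<u_l/D$, we have $\sum_l\theta_l<1$ and $h(u_l)\theta_l<(1+1/D)f(u_l)$. Thus $\nu>0$, and we may write $\nu=\beta^{-2}$.

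Feasibility and the conditions on the $\eta_j$ now become (4), and (14) becomes (7). Conversely, any solution of (6)–(7) is a KKT point with $\eta_j=w_jh(u_j)-\beta^{-2}$. By (a), it is $\mathbf u^\star$, and (7) then determines $\beta$. This proves (b).

**Step 4: Unimodality.** For fixed $U$, we minimize the strictly convex function $\sum_lw_lf(u_l)$ subject to $0<u_l\le\bar u_l(U)$ and $\sum_lu_l=U$. All the $\bar u_l(U)$ are positive, so this problem is feasible exactly when $\sum_l\bar u_l(U)\ge U$. In that case (6) has a root $\beta$, and (4) satisfies the sufficient KKT conditions of this convex problem.

For $0<s\le1$,

$$\sigma_l(s\mathbf u)=\frac{u_l+v_l(1-e^{-su_l})}{\epsilon/s+U}\le\sigma_l(\mathbf u),\qquad \mu_l(s\mathbf u)\ge s\mu_l(\mathbf u).$$

Therefore

$$V(sU)\le V(U)/s, \tag{15}$$

and the set where $V$ is finite is an interval containing $(0,U^\star]$.

Suppose that $U_1<U_2<U^\star$ and $V(U_1)\le V(U_2)$. By (13), the minimum of $J$ over feasible vectors with total at most $U_2$ is attained. By the assumed inequality, it is attained at a vector with total less than $U_2$. That vector is a local minimizer other than $\mathbf u^\star$, contradicting (a). The same argument with totals at least $U_2$ applies when $U^\star<U_2<U_1$ and $V(U_1)$ is finite. This proves (c). ∎

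### 4.3 The Proofs of Theorem 3 and Corollary 1

We use the relations

$$\frac1{\mu_l}=\frac{e^{v_l}}{p_l},\qquad \sigma_l=p_l\Big(1+v_l\frac{1-e^{-u_l}}{u_l}\Big),\qquad v_l=U(1-p_l)-\epsilon p_l. \tag{16}$$

In particular, $p_l\le\sigma_l\le p_l(1+v_l)$. Steps 1–3 concern the case $B\ge1$.

**Step 1: An identity.** We have $w_l=(\lambda+\xi_l)a_l^2$, and $a_l=b_l$ whenever $\xi_l>0$. Hence $C_1=\lambda+\sum_l\xi_lb_l$. Put

$$G=J+\sum_l\xi_l(\sigma_l-b_l),\qquad Z=\sum_l(\lambda+\xi_l)\frac{(p_l-a_l)^2}{p_l}.$$

Expanding $Z$ and using $1-S=\epsilon/D$ gives

$$G=C_1+\frac{\lambda\epsilon}D+Z+\sum_l\Big[\frac{w_l(e^{v_l}-1)}{p_l}+\xi_l(\sigma_l-p_l)\Big]. \tag{17}$$

All terms on the right are nonnegative.

Suppose that $U$ is of exact order $\sqrt\epsilon$ and that the $p_l$ stay bounded away from zero. By (16), the last sum is $U\sum_l(1-p_l)(w_l/p_l+\xi_lp_l)+O(\epsilon)$. The coefficient of $U$ equals $\Gamma$ at $\mathbf p=\mathbf a$, and $\|\mathbf p-\mathbf a\|^2\le Z/\lambda$. Thus

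$$G=C_1+\frac{\lambda\epsilon}U+\Gamma U+Z+O(\sqrt{\epsilon Z}+\epsilon). \tag{18}$$

**Step 2: The upper bound.** Consider (8) with $U_0\le1$. The choice of $S$ gives $U\le U_0$. Also,

$$b_l-\bar p_l=U_0\bar p_l(1-b_l+U_0)\le U_0b_l(2-b_l)\le U_0.$$

The function $p(1+U_0(1-p))$ is increasing on $[0,1]$, so (16) gives

$$\sigma_l\le\bar p_l\big(1+U_0(1-\bar p_l)\big)\le b_l.$$

The schedule is therefore feasible.

If $B>1$, then $\sum_l\bar p_l>1$ for small $\epsilon$. If $B=1$, then $\mathbf a=\mathbf b$ and

$$1-\sum_l\bar p_l=U_0\sum_la_l(1-a_l)+O(\epsilon)\le\frac{U_0\Gamma}{\lambda}+O(\epsilon)=\frac{\epsilon}{U_0}+O(\epsilon).$$

In both cases $1-S=\epsilon/U_0+O(\epsilon)$, and hence $U=U_0+O(\epsilon)$.

The numbers $\min\{b_l,\beta_1\sqrt{w_l}\}-a_l$ are all nonnegative or all nonpositive. They sum to $O(\sqrt\epsilon)$, since $\bar p_l=b_l+O(\sqrt\epsilon)$. Therefore $p_l=a_l+O(\sqrt\epsilon)$ and $Z=O(\epsilon)$.

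By minimality of $\beta_0$, some $j$ has $a_j=\beta_0\sqrt{w_j}$, so $\beta_1\ge p_j/\sqrt{w_j}=\beta_0-O(\sqrt\epsilon)$. If $\xi_l>0$, then $b_l<\beta_0\sqrt{w_l}$. For such $l$ and small $\epsilon$, we thus have $p_l=\bar p_l$, and (16) gives $\sigma_l=b_l+O(\epsilon)$. Hence $J=G+O(\epsilon)$, and (18) yields

$$J=C_1+2\sqrt{\lambda\Gamma\epsilon}+O(\epsilon).$$

**Step 3: The lower bound.** At the optimum, $G\le J^\star\le C_1+O(\sqrt\epsilon)$. By (17), both $\epsilon/D$ and $\sum_lv_l=(M-1)U$ are $O(\sqrt\epsilon)$. So $U$ has exact order $\sqrt\epsilon$. Also $p_l\ge w_l/J^\star$, and hence (18) applies. We have

$$\lambda\epsilon/U+\Gamma U\ge2\sqrt{\lambda\Gamma\epsilon},\qquad Z-O(\sqrt{\epsilon Z})\ge-O(\epsilon).$$

These inequalities give the matching lower bound.

**Step 4: The case $B<1$.** If $\mathbf p\le\mathbf b$, then $U=O(\epsilon)$ and $v_l=\epsilon(S-p_l)/(1-S)\le\epsilon k_l$. Thus (9) is feasible by (16), and it satisfies

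$$J\le\sum_l\frac{w_l}{b_l}(1+\epsilon k_l)e^{\epsilon k_l}=\sum_l\frac{w_l}{b_l}(1+2\epsilon k_l)+O(\epsilon^2).$$

At the optimum, $\mathbf p\le\mathbf b$ and $\sum_lw_l/p_l\le J^\star\le\sum_lw_l/b_l+O(\epsilon)$. It follows that $p_l=b_l+O(\epsilon)$, and so $v_l=\epsilon k_l+O(\epsilon^2)$. By (16),

$$\frac1{\mu_l}\ge\frac{\sigma_l}{b_l}\cdot\frac{e^{v_l}}{p_l}=\frac{1+2\epsilon k_l+O(\epsilon^2)}{b_l}.$$

This proves Theorem 3.

**Step 5: The earlier solution.** For $B\ge1$, the solution of [2] is $r_l=a_lx$, where $x=-\frac12+\sqrt{\frac14+\frac1\epsilon}$. Its value is

$$\sum_l\frac{w_l}{a_l}\Big(1+\frac1x\Big)e^{\epsilon x(1-a_l)}=C_1+\sqrt\epsilon\sum_l(\lambda+\xi_l)a_l(2-a_l)+O(\epsilon).$$

The coefficient of $\sqrt\epsilon$ equals $\lambda+\Gamma+\sum_l\xi_la_l^2$. Subtracting $J^\star$ gives the stated gap. Its coefficient is positive if some $\xi_l>0$. Otherwise $\Gamma=\lambda(1-\sum_la_l^2)<\lambda$, so it is again positive.

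For $B<1$, the solution of [2] is $r_l=b_lx$, where

$$\frac1x=\frac{1-B}2\Big(1+\sqrt{1+\frac{4\epsilon(B-b_0)}{(1-B)^2}}\Big).$$

Its value is

$$\sum_l\frac{w_l}{b_l}\Big(\frac1x+B\Big)e^{\epsilon x(B-b_l)}=\sum_l\frac{w_l}{b_l}\Big(1+\epsilon\frac{B-b_0}{1-B}+\epsilon k_l\Big)+O(\epsilon^2).$$

Subtracting $J^\star$ proves Corollary 1. ∎

### 4.4 The Proof of Theorem 4

Write $F(t)=\log V(e^t)$, $t^\star=\log U^\star$ and $F^\star=F(t^\star)$.

**Step 1: The initial interval.** Take $u_l=b_0\min\{1,\epsilon\}/M$ for all $l$. Then

$$\sigma_l\le 2u_l/\epsilon\le b_0,\qquad 1/\mu_l\le2eM\max\{1,\epsilon\}/b_0.$$

Hence $J^\star\le w_0\Lambda$. By (13), $\epsilon/\Lambda\le U^\star\le2\log\Lambda$.

**Step 2: Accuracy of an evaluation.** The ratio $\psi(z)/z=\sqrt{(1+\psi(z))e^{-\psi(z)}}$ is decreasing and at most $1$. Also, $\psi(z)\ge U$ for $z\ge Ue^{U/2}$. These facts show that the initial values $\beta_\pm$ bracket a root of (6).

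The vector $\tilde{\mathbf u}$ is feasible because it has total $U$ and respects the bounds $\bar u_l(U)$. Let $\mathbf u$ be the exact minimizer for this $U$, and put $s=\tau/(1+U)$. Since $\psi(z)/z$ decreases, $\tilde u_l\ge u_l(U,\beta_-)\ge e^{-s}u_l$. Therefore

$$f(\tilde u_l)\le e^{s(1+u_l)}f(u_l)\le e^\tau f(u_l),$$

and so $F\le\tilde F\le F+\tau$.

**Step 3: Accuracy of the search.** If $t_0$ is replaced by $t'$, then $F(t')>F(t'')$. By Theorem 2(c), this step cannot discard $t^\star$. If $t^\star$ is never discarded, (15) gives $\tilde F(t_0)\le F^\star+2\tau$ at termination.

Otherwise, consider the step that discards $t^\star$. At that step, $t'<t''<t^\star\le t_1$ and $F(t')\le F(t'')+2\tau$. Write $t''=(1-s)t'+st^\star$, where $s\ge1/2$.

Let $\mathbf y'$ be the log-throughput vector of the minimizer with total $e^{t'}$, and put $\mathbf y=(1-s)\mathbf y'+s\mathbf y^\star$. Log-convexity of $\hat U$ gives $\log\hat U(\mathbf y)\le t''$. Since $F$ decreases before $t^\star$ and $\Phi$ is log-convex,

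$$F(t'')\le\log\Phi(\mathbf y)\le(1-s)F(t')+sF^\star\le\tfrac12\big(F(t')+F^\star\big).$$

Thus $F(t'')-F^\star\le F(t')-F(t'')\le2\tau$, and $\tilde F(t'')\le F^\star+3\tau$. In both cases the returned value is at most $e^{\delta/2}J^\star\le(1+\delta)J^\star$.

**Step 4: Cost.** Both initial intervals have length $O(L)$ on the logarithmic scale, and $U=O(L)$ throughout. Each loop therefore has $O(\log(L/\delta))$ iterations. An inner iteration takes $O(M)$ operations. ∎

## 5 Numerical Example

The improvement can be substantial at a practical sensing time. Take $\epsilon=0.008$, the value quoted in [2], with $M=2$, $\mathbf w=(1,1)$ and $\mathbf b=(0.01,1)$.

The solution of [2] is $\mathbf r\approx(0.107,\,10.585)$. Its total peak age is about $122.1$, in units of $\mathbb E[T]$. The vector $\mathbf r=(0.018,\,0.8)$ is feasible, since (16) gives $\sigma_1\le0.018\cdot1.0064/1.818<0.01$. Its total peak age is

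$$101e^{0.0064}+2.2725\,e^{0.000144}+2\approx105.9.$$

The earlier solution is thus more than 15% above the optimum. It lets the second source wake so often that the first loses much of its small budget in collisions.

## 6 Conclusions

The sleep-wake design problem of [2] is convex in log-throughput coordinates for every sensing time. This yields its unique optimum, a two-parameter description of that optimum, and an efficient algorithm, for both peak and time-average age. The optimality is within the class of schedulers studied in [2], with exponential sleep periods and fixed rates. We do not address sleep periods that adapt to the current age, or networks with hidden sources.

## Appendix A. Derivation of the Time-average Age

Let $R=\sum_lr_l$. As in [2], a cycle consists of an exponential idle period of mean $1/R$ followed by a transmission or collision. Its length $C$ satisfies

$$\mathbb E[C]=1+1/R,\qquad \mathbb E[C^2]=m_2+2/R+2/R^2.$$

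By memorylessness, the outcome of a cycle is independent of its length. The time $I$ between deliveries of source $l$ is therefore a sum of a geometric number of cycles, with success probability $\alpha_l=\mu_l\mathbb E[C]$.

The age just after a delivery has mean $1$ and is independent of the following interval $I$. The time-average age is thus

$$1+\frac{\mathbb E[I^2]}{2\mathbb E[I]}=1+\frac{\mathbb E[C^2]}{2\mathbb E[C]}+\Big(\frac1{\alpha_l}-1\Big)\mathbb E[C]=\frac1{\mu_l}+\frac{m_2R}{2(1+R)}.$$

Finally, $R/(1+R)=U/D$.

## Appendix B. Proof of Proposition 1

Constraint (10) is equivalent to $(1-\sigma_l)(1-\gamma_lu_l)\ge1-b_l$. While positive, the product is strictly decreasing in $u_l$, whether $v_l$ or $U$ is held fixed. This defines $\rho_l$ and $\bar u_l$ and gives the analogue of (12).

At a feasible point, the gradient of the left side of (10) is a positive multiple of $(\mathbf 1_{\{j=l\}}-\theta_l)_j$, with the modified $\theta_l$. The bound on $\theta_l$ in (11) still holds, so $\mathbf d$ strictly decreases every constraint function. Scaling $\mathbf u$ down increases both factors in the product, so (15) holds. The vector in Step 1 of Section 4.4 is feasible with the modified $b_0$.

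The only remaining property of the constraints used in the proofs of Theorems 1, 2 and 4 is Lemma 3. Keep its notation, but put

$$\zeta=\frac{\gamma}{1-\gamma u},\qquad H=\zeta P,\qquad Q=P+(v+H)D.$$

Logarithmic differentiation of $(\epsilon+ve^{-u})(1-\gamma u)=(1-b)D$ gives

$$u'=\frac{u(1-\epsilon\phi)}Q,\qquad K'=1+m,\qquad m=\frac{v+\epsilon\phi+H}{Q}.$$

Hence $K'>0$, and

$$-u\le u'\le\frac uQ,\qquad 0<m\le1+\frac1D,\qquad 1-mD=\frac{(\epsilon+v)u'}u.$$

A second differentiation gives

$$Q(vK')'=Q+m\epsilon e^u+v-mv^2-mvPu'+v\epsilon\dot\phi u'+mH(D-v-vu')+vH'(1-mD).$$

We bound the terms as follows.

- Since $Pu'\le u$, we have $mv^2+mvPu'\le mv(u+v)\le vD+v$.
- As before, $v\epsilon\dot\phi u'\ge-uv\,\epsilon e^u/2$.
- Since $vu'\le u$, we have $D-v-vu'>0$.
- From $H'=\zeta+(\zeta^2P+\zeta\epsilon e^u)u'$ we get $H'u'\ge-\zeta u$. Therefore $vH'(1-mD)\ge-\zeta v(\epsilon+v)\ge-HD$.

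Combining these bounds gives $Q(vK')'\ge P-uv\,\epsilon e^u/2$, which is positive when $uv\le1$. Thus Lemma 3 holds, and the remaining arguments apply unchanged. ∎
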